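# A reflection theorem for Kan injectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Liberti, Lobbia and Sousa proved that a set of 1-cells in a cocomplete 2-category with small objects defines a KZ-monadic Kan injectivity class. We extend this to (∞,2)-categories, to objects that are only bounded, and to classes containing arbitrarily many lax epimorphisms. In the locally presentable case we dispense with the generating set: closure properties alone produce the KZ-monad. We also prove a converse with the exact rank: for uncountable κ, every κ-accessible KZ-monad comes from Kan injectivity along maps between κ-presentable objects. This settles a problem of Adámek, Sousa and Velebil.

## 1. Introduction

### 1.1 Previous results

For a class $\mathcal H$ of 1-cells in a 2-category $\mathcal K$, let $\mathrm{LInj}(\mathcal H)$ consist of the left Kan injective objects and the 1-cells preserving the Kan extensions. When is it the 2-category of algebras of a KZ (lax-idempotent) monad? The best existence theorems known to me are these.

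* **Di Liberti–Lobbia–Sousa** [DLS, Theorem 4.3]: when $\mathcal K$ is locally small, has small bicolimits and has only small objects, and $\mathcal H$ is a set.
* **Adámek–Sousa–Velebil** [ASV]: when $\mathcal K$ is a locally ranked *order-enriched* category and all but a set of members of $\mathcal H$ are order-epimorphisms.

For locally presentable order-enriched categories, the concluding section of [ASV] says:

> It is an open problem whether every inserter-ideal, accessibly embedded subcategory closed under weighted limits is the Kan-injectivity subcategory for some set of morphisms.

For *full* subcategories the analogous question is understood. A full subcategory of a locally κ-presentable category that is closed under limits and κ-filtered colimits is reflective. This is due to Adámek–Rosický [AR1], and to Ragimov–Schlank [RS] for ∞-categories. For ordinary categories and uncountable κ, such a subcategory is a κ-orthogonality class (Hébert–Rosický [HR]).

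Kan injectivity classes are usually not full. For non-full subcategories, reflectivity is known in the iso-full case when κ = ω [MP], and under the extra hypothesis of closure under κ-elementary embeddings [AR2].

Recently, Bourke [B] gave a recognition criterion for lax-idempotent pseudomonads, and Abellán–Blom [AB] developed lax-idempotent monads on (∞,2)-categories. Their general criteria presuppose the monad or adjunction, whose existence is the issue here.

### 1.2 Definitions

Throughout, $\mathcal K$ is a locally small (∞,2)-category, with smallness measured in a fixed universe. Write $\mathcal K(X,Y)$ for a hom-∞-category, $\mathrm{Map}(X,Y)$ for its core, $\mathrm{Hom}(f,g)$ for a space of 2-cells, and $\mathcal K_0$ for the underlying ∞-category. Standard facts from [L] are used freely. Ordinary 2-categories are a special case: there $\mathrm{Hom}(f,g)$ is a set, and (co)limit means bi(co)limit.

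We call $\mathcal K$ **cocomplete** if $\mathcal K_0$ has small colimits, each $\mathcal K(-,Y)$ turns them into limits, and tensors $X\otimes[1]$ with the arrow category exist.

A **subcategory** $\mathcal A$ is always locally full and replete. It is given by a class of objects and a class of 1-cells between them, called **tight**. Tight maps are closed under composition and isomorphism, and include every equivalence with domain in $\mathcal A$.

Given $h:A\to B$, call $g:B\to X$ **$h$-initial** if the restriction map
$$\mathrm{Hom}(g,g')\to\mathrm{Hom}(gh,g'h)$$
is an equivalence for all $g'$. This says that $g$ is the left Kan extension of $gh$ along $h$. An object $X$ is **Kan injective** for $h$ if every $A\to X$ is isomorphic to $gh$ for some $h$-initial $g$. The subcategory $\mathrm{LInj}(\mathcal H)$ consists of the objects that are Kan injective for all $h\in\mathcal H$, and the maps that preserve $h$-initial maps for all $h\in\mathcal H$. We call $h$ a **lax epimorphism** if every $\mathcal K(h,X)$ is fully faithful.

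A subcategory $\mathcal A$ is **KZ-reflective** if every $X$ has a map $\eta_X:X\to TX$ with $TX\in\mathcal A$ such that, for all $P\in\mathcal A$:

* $P$ is Kan injective for $\eta_X$;
* a map $TX\to P$ is tight if and only if it is $\eta_X$-initial.

Then $\mathcal A(TX,P)\simeq\mathcal K(X,P)$, so the inclusion has a left 2-adjoint. By Lemma 2 below, the monad $T$ is lax-idempotent and its algebras form a subcategory containing $\mathcal A$. We call $\mathcal A$ **KZ-monadic** if it equals that subcategory. For 2-categories this is the conclusion of [DLS, Theorem 4.3].

**Boundedness.** Let $(\mathcal E,\mathcal M)$ be a factorisation system on $\mathcal K_0$ such that $\mathcal E$ consists of epimorphisms and each object has only a set of $\mathcal E$-quotients. Let κ be a regular cardinal. Following [FK], call $A$ **κ-bounded** if
$$\operatorname{colim}_{\alpha<\kappa}\mathcal K(A,Y_\alpha)\to\mathcal K(A,Y)$$
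is an equivalence whenever $(Y_\alpha\to Y)$ is a cocone of $\mathcal M$-maps on a κ-chain and $\operatorname{colim}Y_\alpha\to Y$ lies in $\mathcal E$.

**Presentability.** We call $\mathcal K$ **locally κ-presentable** if it is cocomplete, $\mathcal K_0$ is κ-compactly generated, and $-\otimes[1]$ preserves κ-compact (that is, κ-presentable) objects. This persists when κ is enlarged. For κ-compact $W$, the functor $\mathcal K(W,-)$ then preserves κ-filtered colimits.

Such a $\mathcal K$ has limits and cotensors. Hence each pair $u,v:P\to Q$ has an **inserter** $i:\mathrm{Ins}(u,v)\to P$. The space of lifts of $x:Z\to P$ through $i$ is $\mathrm{Hom}(ux,vx)$.

**Closure properties.** A subcategory $\mathcal A$ is:

* **closed under limits** (or **κ-filtered colimits**) if, for each such diagram in $\mathcal A_0$, its (co)limit cone in $\mathcal K_0$ lies in $\mathcal A_0$ and is a (co)limit there;
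* **inserter-ideal** if, for tight $u$ and *arbitrary* parallel $v$, the inserter $i$ is tight, and a map $g$ into $\mathrm{Ins}(u,v)$ is tight whenever $ig$ is;
* **closed under lalis** if the following holds for every *lali* (left adjoint with invertible counit) $r:P\to Z$ with $P\in\mathcal A$: the object $Z$ lies in $\mathcal A$, the map $r$ is tight, and a map $g$ out of $Z$ is tight whenever $gr$ is.

### 1.3 New results

**Theorem A.** *Let $\mathcal K$ be cocomplete, with $(\mathcal E,\mathcal M)$ as above. Let $\mathcal H=\mathcal H_0\cup\mathcal H_1$, where $\mathcal H_0$ is a set of maps between κ-bounded objects and $\mathcal H_1\subseteq\mathcal E$ is any class of lax epimorphisms. Then $\mathrm{LInj}(\mathcal H)$ is KZ-monadic.*

The main theorem of [DLS] is the case where $\mathcal K$ is a 2-category, $\mathcal E$ is the class of equivalences and $\mathcal H_1=\emptyset$. (As in their proof, smallness is understood to supply one κ for all objects occurring in $\mathcal H$.) Ranks and proper classes of epimorphisms were previously allowed only in the order-enriched setting of [ASV].

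The principal results are the next two. To my knowledge they are new even for order-enriched categories.

**Theorem B.** *Let $\mathcal K$ be locally κ-presentable. Every inserter-ideal subcategory $\mathcal A$ closed under limits and κ-filtered colimits is KZ-reflective. Its monad preserves κ-filtered colimits, and the algebras form the closure of $\mathcal A$ under lalis.*

**Theorem C.** *Let $\mathcal K$ be locally κ-presentable, with κ uncountable. The following are equivalent for a subcategory $\mathcal A$.*

1. *$\mathcal A=\mathrm{LInj}(\mathcal H)$ for a set $\mathcal H$ of maps between κ-compact objects.*
2. *$\mathcal A=\mathrm{LInj}(\mathcal H)$ for an arbitrary class $\mathcal H$, and $\mathcal A$ is closed under κ-filtered colimits.*
3. *$\mathcal A$ is inserter-ideal and closed under limits, κ-filtered colimits and lalis.*
4. *$\mathcal A$ is KZ-monadic and its monad preserves κ-filtered colimits.*

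Section 7 answers the question of [ASV]. The answer is negative as the question is literally posed, and closure under lalis is exactly the missing condition. Section 7 also shows that the filtered-colimit hypothesis in Theorem B and the uncountability in Theorem C cannot be dropped.

## 2. Formal preliminaries

The following is immediate from the definition of $h$-initial maps.

**(U)** A 2-cell between $h$-initial maps is invertible if its restriction along $h$ is. In particular, $h$-initial maps with isomorphic restrictions are isomorphic.

We also use a standard fact [AB, §1] and its dual.

**(Adj)** Suppose $rs\cong1$ and $\nu:1\to sr$ has $r\nu$ and $\nu s$ invertible. Then $r\dashv s$ with invertible counit. If instead $\nu:sr\to1$, then $s\dashv r$ with invertible unit.

The lemmas of this section have lower-dimensional antecedents in [CS, ASV, MW, DLS, B].

**Lemma 1.** *$\mathrm{LInj}(\mathcal H)$ is closed under lalis. If $\mathcal K$ is locally κ-presentable, it is inserter-ideal and closed under limits. If moreover $\mathcal H$ consists of maps between κ-compact objects, it is closed under κ-filtered colimits.*

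*Proof.* Fix $h:A\to B$ in $\mathcal H$, and say "initial" for "$h$-initial".

*Lalis.* Let $r:P\to Z$ be a lali with right adjoint $s$. Left adjoints preserve initial maps, since $\mathrm{Hom}(rg,g')\simeq\mathrm{Hom}(g,sg')$. If $g$ is an initial extension of $sf$, then $rg$ is an initial extension of $f$. By (U), the initial maps into $Z$ are exactly the $rg$ with $g$ initial. This gives all three requirements.

*Limits.* Spaces of 2-cells into $\lim P_i$ are limits, so a map with initial components is initial. The initial maps form a subdiagram of $\mathcal K(B,P_i)$, which restriction identifies with $\mathcal K(A,P_i)$. So every $A\to\lim P_i$ has an extension with initial components. By (U), a map is initial if and only if its components are.

*Inserters.* A map $B\to\mathrm{Ins}(u,v)$ is a pair $(g,\alpha:ug\to vg)$. The space of 2-cells $(g,\alpha)\to(g',\alpha')$ is the equaliser of two maps $\mathrm{Hom}(g,g')\rightrightarrows\mathrm{Hom}(ug,vg')$. If $g$ is initial then so is $ug$, and hence so is $(g,\alpha)$. Given $(f,\beta)$ on $A$, extend $f$ to an initial $g$. Then $\beta$ extends because $ug$ is initial. By (U), $(g,\alpha)$ is initial if and only if $g$ is.

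*Filtered colimits.* Both $\mathcal K(A,-)$ and $\mathcal K(B,-)$ preserve the colimit, so the spaces of 2-cells involved are filtered colimits. Hence the coprojections preserve initial maps. Every map from $A$ factors through a stage, so it has an initial extension. By (U), all initial maps come from initial maps at some stage. ∎

We use the following description of algebras, due to Kock [Ko] for 2-categories and to Abellán–Blom [AB, Theorem A] in general. A monad $T$ is lax-idempotent if each multiplication $TTX\to TX$ is left adjoint to $\eta_{TX}$. Its algebras then form a subcategory of $\mathcal K$. The objects are those $Z$ for which $\eta_Z$ has a left adjoint $a_Z$ with invertible counit. The tight maps are those $p:Z\to Z'$ for which the mate $a_{Z'}\,Tp\to p\,a_Z$ is invertible.

**Lemma 2.** *If $\mathcal A$ is KZ-reflective, then $T$ is lax-idempotent. Its algebras form the subcategory $\widehat{\mathcal A}=\mathrm{LInj}(\{\eta_X\}_{X\in\mathcal K})$, which is the closure of $\mathcal A$ under lalis.*

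*Proof.* Clearly $\mathcal A\subseteq\widehat{\mathcal A}$. For $Z\in\widehat{\mathcal A}$, let $a_Z:TZ\to Z$ be the $\eta_Z$-initial extension of $1_Z$. As $1_{TZ}$ is $\eta_Z$-initial, the isomorphism $\eta_Z\cong\eta_Za_Z\eta_Z$ extends to $\nu:1\to\eta_Za_Z$. By (U), $a_Z\nu$ is invertible, so $a_Z\dashv\eta_Z$ by (Adj). For $Z=TX$ the map $a_Z$ is the multiplication, so $T$ is lax-idempotent.

For $p$ in $\widehat{\mathcal A}$, both $a_{Z'}Tp$ and $pa_Z$ are $\eta_Z$-initial, so the mate is invertible by (U). Thus $\widehat{\mathcal A}$ is contained in the subcategory of algebras. Conversely, the description above shows that algebras and their maps lie in every lali-closed subcategory containing $\mathcal A$. By Lemma 1, $\widehat{\mathcal A}$ is such a subcategory. ∎

Conversely, the algebras of any lax-idempotent monad are KZ-reflective, as in [MW]. Indeed, $T\eta_X$ is left adjoint to the multiplication $m$ [AB, §2]. So if $u:TX\to P$ is tight and $v:TX\to P$ has tight extension $\bar v:TTX\to P$, then
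$$\mathrm{Hom}(u,v)\simeq\mathrm{Hom}(um,\bar v)\simeq\mathrm{Hom}(u,\bar v\,T\eta_X)\simeq\mathrm{Hom}(u\eta_X,v\eta_X).$$

**Lemma 3.** *Let $\mathcal K$ be locally presentable and $\mathcal A$ inserter-ideal. If $\mathcal A_0\to\mathcal K_0$ has a left adjoint, then $\mathcal A$ is KZ-reflective.*

*Proof.* Let $\eta:X\to TX$ be the unit. Take $u:TX\to P$ tight and $v:TX\to P$ arbitrary, with inserter $i:I\to TX$. Then $\mathrm{Hom}(u,v)$ is the space of sections of $i$, and all sections are tight. By the adjunction, restriction along $\eta$ identifies this space with the space of lifts of $\eta$ through $i$, which is $\mathrm{Hom}(u\eta,v\eta)$.

So tight maps out of $TX$ are $\eta$-initial. Every $X\to P$ has a tight extension, so by (U) all $\eta$-initial maps into $P$ are tight. ∎

## 3. Proof of Theorem A

We turn Kan injectivity into orthogonality by marking the intended Kan extensions, in the spirit of sketches. Convergence is obtained by the classical method of eventual images, due to Reiterman and Koubek; compare [Ke, ASV]. Put $\mathcal A=\mathrm{LInj}(\mathcal H)$.

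**Marked objects.** A *marked object* is an object $X$ together with a subset $N_h\subseteq\pi_0\mathrm{Map}(B,X)$ for each $h:A\to B$ in $\mathcal H_0$. *Marked maps* are the 1-cells that preserve marks. They form a cocomplete ∞-category: take the colimit in $\mathcal K_0$ and mark the images of all marks. We mark each $P\in\mathcal A$ by its $h$-initial maps. Between such objects, the marked maps are the tight ones.

For $h:A\to B$ in $\mathcal H_0$, let
$$D_h=B\sqcup_A(A\otimes[1])\sqcup_AB.$$
It represents triples $(g,\,g_1,\,gh\to g_1h)$. Consider two marked maps:

* $a_h:A\to B$ is $h$, with $A$ unmarked and only $1_B\in N_h$ marked;
* $b_h:D_h\to B\otimes[1]$ is the canonical map, with the first copy of $B$ marked on both sides.

Regard the members of $\mathcal H_1$ as maps of unmarked objects.

Call a marked object *local* for a marked map $j$ if restriction along $j$ is an equivalence on spaces of marked maps into it. Locality for $b_h$ says that every member of $N_h$ is $h$-initial. Given this, locality for $a_h$ says that every map from $A$ has an extension in $N_h$. By (U), $N_h$ then consists of all $h$-initial maps. For $h\in\mathcal H_1$ every map is $h$-initial, and locality is Kan injectivity. So the objects local for all these maps are exactly those of $\mathcal A$, with their standard marks.

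**Good maps.** Call a marked map $j:Z\to Z'$ *good* if every $P\in\mathcal A$ is local for $j$ and every marked map $Z'\to P$ is $j$-initial.

Spaces of maps and of 2-cells out of a colimit are limits. So good maps are closed under coproducts, pushouts and transfinite composites. If $j$ and $kj$ are good, then so is $k$, by two-out-of-three. Hence the codiagonal $Z'\sqcup_ZZ'\to Z'$ of a good map is good.

The maps $a_h$ and the members of $\mathcal H_1$ are plainly good. For $b_h$, take maps $y=(g\to g_1)$ and $y'=(g'\to g_1')$ from $B\otimes[1]$ to $P$, with $y$ marked. Then
$$\mathrm{Hom}(y,y')=\mathrm{Hom}(g,g')\times_{\mathrm{Hom}(g,g_1')}\mathrm{Hom}(g_1,g_1').$$
Restriction along $b_h$ replaces the base of this pullback by $\mathrm{Hom}(gh,g_1'h)$. Since $g$ is $h$-initial, $b_h$ is good.

Let $J$ be the set of all $a_h$, all $b_h$ and their iterated codiagonals. A map of spaces is an equivalence if it and all its iterated diagonals are surjective on $\pi_0$. So a marked object is local for all $a_h,b_h$ as soon as marked maps into it extend along all members of $J$. The domains of members of $J$ carry finitely many marks. They are κ-bounded, because finite limits and $\mathrm{Fun}([1],-)$ commute with filtered colimits of ∞-categories.

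**The chain.** Let $X_0$ be $X$, unmarked, and take colimits at limit ordinals. Let $X_i\to X_{i+1}$ be the wide pushout of the pushouts of all members of $J\cup\mathcal H_1$ along all marked maps into $X_i$. The members of $\mathcal H_1$ produce only a set of $\mathcal E$-quotients up to equivalence, and we use one of each. All maps $X_i\to X_j$ are good.

Factor $X_i\to X_j$ as $X_i\to X_{ij}\to X_j$ using $(\mathcal E,\mathcal M)$. For fixed $i$, the $X_{ij}$ form a chain in the small poset of $\mathcal E$-quotients of $X_i$. So there is $s(i)>i$ such that $X_{i,s(i)}\simeq X_{ij}$ for all $j\ge s(i)$.

Choose an increasing sequence $(i_\alpha)_{\alpha<\kappa}$ with $i_{\alpha+1}\ge s(i_\alpha)$. Let $\delta$ be its supremum, and put
$$j=s(\delta),\qquad Y_\alpha=X_{i_\alpha j},\qquad Y=X_{\delta j}.$$
Mark $Y$ by the images of the marks of $X_\delta$.

**The object $Y$ lies in $\mathcal A$.** The maps $Y_\alpha\to Y$ lie in $\mathcal M$ by cancellation. The map $\operatorname{colim}Y_\alpha\to Y$ lies in $\mathcal E$, since both objects are $\mathcal E$-quotients of $X_\delta$. The two chains interleave,
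$$X_{i_\alpha}\to Y_\alpha\simeq X_{i_\alpha i_{\alpha+1}}\to X_{i_{\alpha+1}},$$
compatibly with their maps to $Y$. Hence, for κ-bounded $C$,
$$\operatorname{colim}_\alpha\pi_0\mathrm{Map}(C,X_{i_\alpha})\cong\pi_0\mathrm{Map}(C,Y).$$
Apply this to the domain of a member of $J$ and to its finitely many marks. Every marked map from that domain to $Y$ factors through a marked map to some $X_{i_\alpha}$, and so extends by construction.

Now let $h:A\to B$ be in $\mathcal H_1$ and $f:A\to Y$. The composite $A\to X_j$ extends to a map $B\to X_{j+1}$. Since $h\in\mathcal E$ and $Y\to X_{j+1}$ lies in $\mathcal M$, a diagonal fill-in extends $f$. Thus $Y\in\mathcal A$, with its standard marks.

**The map $\eta:X\to Y$ is a KZ-reflection.** For $P\in\mathcal A$, consider the spaces of marked maps
$$\mathrm{Map}^{\rm mk}(X_j,P)\to\mathrm{Map}^{\rm mk}(Y,P)\to\mathrm{Map}^{\rm mk}(X_\delta,P).$$
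The composite is an equivalence. The second map is an inclusion of components, as $X_\delta\to Y$ is an epimorphism. So both maps are equivalences. Thus every $X\to P$ has a tight extension to $Y$. Taking $P=Y$ also shows that $m:Y\to X_j$ has a marked retraction $\rho$.

For $u:Y\to P$ tight and $v:Y\to P$ arbitrary, consider
$$\mathrm{Hom}(u\rho,v\rho)\xrightarrow{m^*}\mathrm{Hom}(u,v)\xrightarrow{\eta^*}\mathrm{Hom}(u\eta,v\eta).$$
The composite is an equivalence because $X\to X_j$ is good, and $m^*$ has a section induced by $\rho$. So both maps are equivalences, and $u$ is $\eta$-initial. By (U), $\mathcal A$ is KZ-reflective. By Lemmas 1 and 2 it is KZ-monadic. ∎

## 4. Contraction and compactness

In Sections 4–6, $\mathcal K$ is locally κ-presentable, κ is uncountable unless stated otherwise, and "compact" means κ-compact.

For $n\ge0$, a map $S^{n-1}\to F$ of spaces is *null* if it extends over the disc $D^n$. For $n=0$ this says that $F$ is nonempty. A map $E\to F$ is **trivial** if its composite with every map $S^{n-1}\to E$, for every $n\geq 0$, is null.

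**Definition.** A 1-cell $x:W\to Y$ **contracts** $u:Y\to Q$ if
$$\mathrm{Hom}(u,v)\to\mathrm{Hom}(ux,vx)$$
is trivial for every $v:Y\to Q$.

This has two consequences:

* **(C1)** for every $v$ there is a 2-cell $ux\to vx$;
* **(C2)** every 2-cell $u\to u$ restricts along $x$ to the identity, up to homotopy.

**Lemma 4.** *Let $\mathcal A$ be inserter-ideal and closed under limits. For any set of tight maps with domain $P$, some tight map $P'\to P$ contracts all of them.*

*Proof.* Fix $u$ in the set, a parallel $v$, and $s:S^{n-1}\to\mathrm{Hom}(u,v)$. Put $I=\mathrm{Ins}(u,v)$. All sections of $I\to P$ are tight. So $s$ defines a map $P\to I^{S^{n-1}}$ in the complete ∞-category $(\mathcal A_0)_{/P}$, where the power is formed in that slice.

Pull back the diagonal $I\to I^{S^{n-1}}$ along this map. This gives a tight map $e$ into $P$ such that $s$ becomes null in $\mathrm{Hom}(ue,ve)$. Up to homotopy there is only a set of choices of $(u,v,n,s)$. Take the wide pullback of all the resulting maps $e$. ∎

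The next lemma transfers contraction to a compact object. It uses reduced products, as do the classical reflection theorems [MP, AR1].

Write $Y=\operatorname{colim}_{i\in I}Y_i$, with $I$ a κ-directed poset, each $Y_i$ compact, and coprojections $y_i$. A family $(u_i:Y\to Q_i)_{i\in I}$ induces a map
$$u^\sharp:Y\to Q^\sharp:=\operatorname{colim}_{k\in I}\prod_{i\ge k}Q_i.$$
If the $u_i$ are tight in a subcategory closed under limits and κ-filtered colimits, then $u^\sharp$ is tight.

**Lemma 5.** *Let $\mathcal U$ be a class of maps with domain $Y$, and let $x:W\to Y$ with $W$ compact. Suppose $x$ contracts $u^\sharp$ for every family $(u_i)_{i\in I}$ in $\mathcal U$. Then $x$ factors as*
$$W\xrightarrow{w}C\xrightarrow{c}Y,$$
*where $C$ is compact and $w$ contracts $uc$ for every $u\in\mathcal U$.*

*Proof.* Factor $x$ through some $Y_{i_0}$. Replacing $I$ by $\{i\ge i_0\}$ does not change the reduced products. So we may assume given compatible maps $w_i:W\to Y_i$ lifting $x$ for all $i$.

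Call $i$ *$n$-bad* if there are $u:Y\to Q$ in $\mathcal U$, a map $g:Y_i\to Q$, and a map $s:S^{n-1}\to\mathrm{Hom}(uy_i,g)$ whose image in $\mathrm{Hom}(ux,gw_i)$ is not null. By restriction, every index below an $n$-bad index is $n$-bad.

It suffices to find, for each $n$, an index that is not $n$-bad. These countably many indices have an upper bound $i$, and then $C=Y_i$ works.

So fix $n$ and suppose every $i$ is $n$-bad, with witnesses $(u_i,g_i,s_i)$. The diagram $k\mapsto\prod_{i\ge k}Q_i$ is the right Kan extension of the family $(Q_i)$ from the underlying set of $I$. Hence an arbitrary family of maps $Y_i\to Q_i$ is the same as a natural transformation $Y_k\to\prod_{i\ge k}Q_i$, and likewise for higher cells. Passing to colimits gives a functor
$$\Phi:\prod_i\mathcal K(Y_i,Q_i)\to\mathcal K(Y,Q^\sharp).$$
It sends $(u_iy_i)_i$ to $u^\sharp$. Its composite with restriction along $x$ is
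$$\prod_i\mathcal K(Y_i,Q_i)\xrightarrow{(w_i^*)}\prod_i\mathcal K(W,Q_i)\to\operatorname{colim}_k\prod_{i\ge k}\mathcal K(W,Q_i)\simeq\mathcal K(W,Q^\sharp).$$

Put $v=\Phi((g_i)_i)$. The $s_i$ give a map $S^{n-1}\to\mathrm{Hom}(u^\sharp,v)$. By hypothesis it becomes null in
$$\mathrm{Hom}(u^\sharp x,vx)\simeq\operatorname{colim}_k\prod_{i\ge k}\mathrm{Hom}(u_ix,g_iw_i).$$
Spheres are finite complexes, so it is already null at some stage $k$. This contradicts the choice of $(u_k,g_k,s_k)$. ∎

**Lemma 6.** *Let $\cdots\to Z_1\to Z_0$ be a tower of spaces with limit $Z$.*

*(a) Suppose each transition map has image of size at most $\mu$ on $\pi_0$, and on each $\pi_k$ at each base point. Then $\pi_0Z$ and all homotopy groups of $Z$ have size at most $\mu^{\aleph_0}$.*

*(b) If all transition maps are trivial, then $Z$ is contractible.*

*Proof.* (a) By the Milnor sequences [BK, IX.3.1], it suffices to bound $\lim$ and $\lim^1$ of the towers of homotopy sets and groups. The bound for $\lim$ is clear.

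For a tower of groups $(G_n,f)$, the set $\lim^1$ is the quotient of $\prod G_n$ by the action $(a_n)\cdot(g_n)=(a_ng_nf(a_{n+1})^{-1})$. Taking $a_n=g_n^{-1}$ shows that every orbit meets $\prod f(G_{n+1})$, which has size at most $\mu^{\aleph_0}$.

(b) The set $\lim\pi_0Z_n$ is a point, so $Z$ is nonempty. Now apply (a) with $\mu=1$. ∎

## 5. Proof of Theorem B

**Proposition 7.** *If $\mathcal A$ is inserter-ideal and closed under limits and κ-filtered colimits, then $\mathcal A_0$ has an initial object.*

*Proof.* Fix representatives of the compact objects. Let $\mu$ be an infinite cardinal bounding their number and the number of isomorphism classes of maps between them. We show that every $L_0\in\mathcal A$ receives a tight map from an object whose size is bounded in terms of $\mu$.

Build a tower of tight maps $\cdots\to L_1\to L_0$ as follows. Given $L_n$, write it as a κ-directed colimit of compact objects. For each $m\le n$, the constant family with value $L_n\to L_m$ induces a tight map $L_n\to L_m^\sharp$. By Lemma 4, choose a tight $L_{n+1}\to L_n$ that contracts all of these.

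For a map $x$ into $L_n$ and $m\le n$, write $x_{(m)}$ for its composite into $L_m$. Lemma 5, with $\mathcal U=\{L_n\to L_m\}$, gives:

> **(†)** Let $m\le n$ and $x:W\to L_{n+1}$ with $W$ compact. Then $x_{(n)}\cong cw$ for some $w:W\to C$ and $c:C\to L_n$, where $C$ is compact and $w$ contracts $c_{(m)}$.

**Step 1.** *For compact $W$, the image of $\pi_0\mathrm{Map}(W,L_{n+2})\to\pi_0\mathrm{Map}(W,L_n)$ has at most $\mu$ elements.*

Let $x:W\to L_{n+2}$. Apply (†) first to $x$, and then to the resulting map $c$:

* $x_{(n+1)}\cong cw$, where $w:W\to C$, $c:C\to L_{n+1}$, and $w$ contracts $c_{(n)}$;
* $c_{(n)}\cong ez$, where $z:C\to D$, $e:D\to L_n$, and $z$ contracts $e$.

Up to isomorphism there are at most $\mu$ pairs $(w,z)$. Suppose $x'$ yields the same pair, with maps $c'$ and $e'$.

Since $z$ contracts both $e$ and $e'$, (C1) gives 2-cells $\alpha:ez\to e'z$ and $\beta:e'z\to ez$. Since $w$ contracts both $ez$ and $e'z$, (C2) shows that $\alpha w$ and $\beta w$ are mutually inverse. Therefore
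$$x_{(n)}\cong ezw\cong e'zw\cong x'_{(n)}.$$

**Step 2.** *For compact $V$, a map $y:V\to L_{n+3}$ and $k\ge1$, the image of*
$$\pi_k(\mathrm{Map}(V,L_{n+3}),y)\to\pi_k(\mathrm{Map}(V,L_n),y_{(n)})$$
*has at most $\mu$ elements.*

Let $W=S^k\otimes V$ be the colimit of the constant $S^k$-indexed diagram at $V$. It is compact, and the base point gives $V\to W$. The first group is the set of homotopy classes of maps $x:W\to L_{n+3}$ under $V$, and similarly for the second.

By (†), write $y_{(n+2)}\cong cw$, where $w:V\to C$ contracts $c_{(n)}$. Each $x$ under $V$ determines
$$\tilde x=(x_{(n+2)},c):W\sqcup_VC\to L_{n+2}.$$
Suppose $\tilde x_{(n)}\cong\tilde x'_{(n)}$. On $C$ this isomorphism is an automorphism of $c_{(n)}$. By (C2), its restriction to $V$ is homotopic to the identity. So $x_{(n)}$ and $x'_{(n)}$ are isomorphic *under $V$*. Step 1 for the compact object $W\sqcup_VC$ now gives the bound.

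**Step 3.** Put $L=\lim_nL_{3n}$. It lies in $\mathcal A$, and $L\to L_0$ is tight. By Lemma 6, for every compact $V$, all homotopy sets and groups of $\mathrm{Map}(V,L)$ have size at most $\mu^{\aleph_0}$.

Spaces with this bound form an essentially small ∞-category, and $\mathcal K_0$ embeds fully faithfully in presheaves on its compact objects. So, as $L_0$ varies, the objects $L$ fall into a set of equivalence classes. By repleteness, $\mathcal A_0$ has a small weakly initial set.

A complete, locally small ∞-category with a small weakly initial set has an initial object [NRS, Proposition 2.3.2]. ∎

**Coslices.** For compact $X$, let $X/\mathcal K$ have as objects the maps $X\to Z$. Its hom-∞-category $\mathcal K_X(Y,Z)$ is the fibre of $\mathcal K(Y,Z)\to\mathcal K(X,Z)$ over the structure map. Write $\mathrm{Map}_X$ and $\mathrm{Hom}_X$ for its spaces of 1-cells and 2-cells.

Its underlying ∞-category is $X/\mathcal K_0$, and its compact objects are those that are compact in $\mathcal K$. The tensor of $Y$ with $[1]$ is $(Y\otimes[1])\sqcup_{X\otimes[1]}X$. So $X/\mathcal K$ is locally κ-presentable.

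Limits and filtered colimits in $X/\mathcal K$ are computed in $\mathcal K$. So are inserters: for $u,v$ under $X$, the given isomorphism between their restrictions to $X$ supplies the structure map $X\to\mathrm{Ins}(u,v)$.

*Proof of Theorem B.* Here κ may be any infinite regular cardinal. Given $X$, enlarge κ so that it is uncountable and $X$ is compact. The subcategory $X/\mathcal A$ of $X/\mathcal K$ satisfies the hypotheses of Proposition 7, so $X/\mathcal A_0$ has an initial object. Hence $\mathcal A_0\to\mathcal K_0$ has a left adjoint.

By Lemma 3, $\mathcal A$ is KZ-reflective, and Lemma 2 identifies the algebras. Both the left adjoint and the inclusion preserve κ-filtered colimits for the original κ, so $T$ does too. ∎

## 6. Proof of Theorem C

Lemma 1 gives (1)⇒(2)⇒(3), and Theorem B gives (3)⇒(4).

Assume (4). By Lemmas 1 and 2, $\mathcal A$ is closed under limits. It is closed under κ-filtered colimits, since a monadic functor creates the colimits that its monad preserves.

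Let $\mathcal H$ consist of all maps $h$ between compact objects with $\mathcal A\subseteq\mathrm{LInj}(h)$. Up to equivalence this is a set. We must show that $\mathcal A=\mathrm{LInj}(\mathcal H)$.

We repeatedly use the following observation. For $j:X\to C$, a $j$-initial map $C\to Z$ under $X$ is an initial object of $\mathcal K_X(C,Z)$.

For compact $X$, the factorisations $X\xrightarrow{j}C\xrightarrow{c}TX$ of $\eta_X$ with $C$ compact form a κ-filtered ∞-category with colimit $TX$. Let $\mathcal J(X)$ be the full subcategory of those for which $j\in\mathcal H$ and $c$ is $j$-initial.

**Lemma 8.** *Every compact factorisation of $\eta_X$ maps to one in $\mathcal J(X)$. Consequently $\mathcal J(X)$ is cofinal, and $TX\simeq\operatorname{colim}_{\mathcal J(X)}C$.*

*Proof.* We close off along a countable chain, in the spirit of [HR]. Work first in $X/\mathcal K$. Every tight $u:TX\to Q$ is an initial object of $\mathcal K_X(TX,Q)$, so every map contracts it. Hence Lemma 5 applies to $Y=TX$, with $\mathcal U$ the class of all tight maps out of $TX$.

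Starting from a given factorisation through $C_0$, we obtain compact objects $C_0\to C_1\to\cdots$ with compatible maps $c_k:C_k\to TX$, such that $C_k\to C_{k+1}$ contracts $uc_{k+1}$ for all tight $u$. Let $X\xrightarrow{j}C\xrightarrow{c}TX$ be the colimit. Then $C$ is compact, since κ is uncountable. For every $g\in\mathcal K_X(C,Q)$, the space
$$\mathrm{Hom}_X(uc,g)=\lim_k\mathrm{Hom}_X(uc_k,g|_{C_k})$$
is contractible by Lemma 6(b). Thus:

> **(∗)** For every tight $u:TX\to Q$, the map $uc$ is an initial object of $\mathcal K_X(C,Q)$.

We now show that $uc$ is $j$-initial in $\mathcal K$. Let $\rho:TC\to TX$ be the tight extension of $c$, so that $\rho\circ Tj\cong1$. By (∗) with $u=Tj$, there is a 2-cell $\theta_0:Tj\circ c\to\eta_C$ under $X$. Since $Tj\circ\rho$ is $\eta_C$-initial, $\theta_0$ extends to $\theta:Tj\circ\rho\to1_{TC}$.

Both $\theta\,Tj$ and $\rho\theta$ are 2-cells between tight maps. The first restricts along $\eta_X$ to the invertible cell $\theta_0j$. The second restricts along $\eta_C$ to $\rho\theta_0$, which is invertible because, by (∗), it is a morphism between initial objects of $\mathcal K_X(C,TX)$. So both are invertible by (U). By (Adj), $Tj\dashv\rho$ with invertible unit.

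Precomposition with $\rho$ is therefore left adjoint to precomposition with $Tj$, with invertible unit. So, for tight $u:TX\to Q$, the map $u\rho$ is $Tj$-initial. As $u\rho\,Tj\cong u$ is $\eta_X$-initial, $u\rho$ is initial for the composite $Tj\circ\eta_X\cong\eta_Cj$. It is also $\eta_C$-initial, being tight. Every map $C\to Q$ extends along $\eta_C$, so by two-out-of-three $u\rho\eta_C\cong uc$ is $j$-initial.

Every map $X\to Q$ with $Q\in\mathcal A$ has the form $ucj$ with $u$ tight. So $Q$ is Kan injective for $j$, and its $j$-initial maps are exactly the maps $uc$. Tight maps preserve these, so $j\in\mathcal H$. Taking $u=1$ shows that $c$ is $j$-initial. ∎

Put $\mathcal A'=\mathrm{LInj}(\mathcal H)\supseteq\mathcal A$. The transition maps of $\mathcal J(X)$ need not lie in $\mathcal H$. The next lemma shows that $\mathcal H$ nevertheless controls them.

**Lemma 9.** *Let $j_1:X\to C_1$ and $j_2:X\to C_2$ lie in $\mathcal H$, and let $t:C_1\to C_2$ be a map under $X$. Suppose that $gt$ is $j_1$-initial for every $j_2$-initial map $g$ into an object of $\mathcal A$. Then the same holds for maps into objects of $\mathcal A'$.*

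*Proof.* Let $Z\in\mathcal A'$ and let $g:C_2\to Z$ be $j_2$-initial. Regard $Z$ as under $X$ via $gj_2$. It suffices to show that $gt$ is an initial object of $\mathcal K_X(C_1,Z)$, for it is then isomorphic to the $j_1$-initial extension of $gj_2$. So take $y\in\mathcal K_X(C_1,Z)$ and $s:S^{n-1}\to\mathrm{Hom}_X(gt,y)$ with $n\ge0$. We must show that $s$ is null.

A triple $(g,y,s)$ of this shape, with $g$ arbitrary, makes sense in any object $R$ under $X$. Call it a *problem* in $R$. A *solution* is a morphism $\gamma:g'\to g$ of $\mathcal K_X(C_2,R)$ such that $s$ becomes null in $\mathrm{Hom}_X(g't,y)$.

Problems and solutions are carried forward by maps under $X$. They are finite data, and the functors $\mathcal K_X(C_1,-)$ and $\mathcal K_X(C_2,-)$ preserve κ-filtered colimits. So both descend from a κ-filtered colimit to some stage.

Our problem therefore comes from a problem in a compact object $X'$, along a map $X'\to Z$. Its image in $TX'\in\mathcal A$ has a solution: take for $g'$ the $j_2$-initial extension of $X\to TX'$. By hypothesis $g't$ is then an initial object of $\mathcal K_X(C_1,TX')$.

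This solution descends to a compact factorisation of $\eta_{X'}$. By Lemma 8, the problem in $X'$ thus acquires a solution along some map $X'\to C$ in $\mathcal H$. Since $Z\in\mathcal A'$, the map $X'\to Z$ extends to $C$. So the original problem has a solution $\gamma:g'\to g$ in $Z$.

Finally, $g$ is an initial object of $\mathcal K_X(C_2,Z)$, so $\gamma$ has a section. Hence $s$ is null. ∎

*End of the proof of Theorem C.* By the implication (1)⇒(4), $\mathcal A'$ is KZ-monadic and its monad $T'$ preserves κ-filtered colimits. The maps $h$ between compact objects with $\mathcal A'\subseteq\mathrm{LInj}(h)$ are again exactly those of $\mathcal H$. So Lemma 8 applies to $T'$ with the same $\mathcal H$, giving ∞-categories $\mathcal J'(X)$.

The inclusion $\mathcal A\subseteq\mathcal A'$ induces a natural map $\varphi_X:T'X\to TX$ under $X$, which is tight for $\mathcal A'$. For compact $X$, composition with $\varphi_X$ gives a functor $\mathcal J'(X)\to\mathcal J(X)$. We show that it is an equivalence.

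*Essential surjectivity.* Given $(j,c)\in\mathcal J(X)$, let $c'$ be the $j$-initial extension of $X\to T'X$. Then $\varphi_Xc'\cong c$ under $X$, by (U).

*Full faithfulness.* The space of maps $(j_1,c_1)\to(j_2,c_2)$ in $\mathcal J(X)$ is the fibre over $c_1$ of
$$\mathrm{Map}_X(C_1,C_2)\to\mathrm{Map}_X(C_1,TX).$$
The component of $c_1$ is contractible, since $c_1$ is an initial object of $\mathcal K_X(C_1,TX)$. So this fibre is the union of the components of those $t$ for which $c_2t$ is $j_1$-initial. The same description holds in $\mathcal J'(X)$.

Let $c_2=\varphi_Xc_2'$. If $c_2't$ is $j_1$-initial, then so is $c_2t$. Conversely, suppose $c_2t$ is $j_1$-initial. Every $j_2$-initial map into an object of $\mathcal A$ is isomorphic to $uc_2$ with $u$ tight, so the hypothesis of Lemma 9 holds. Hence $c_2't$ is $j_1$-initial.

Taking colimits, $\varphi_X$ is an equivalence for compact $X$. Since $T$ and $T'$ preserve κ-filtered colimits, it is an equivalence for all $X$. The two monads thus have equivalent units, and Lemma 2 gives $\mathcal A=\mathcal A'$. ∎

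## 7. The Adámek–Sousa–Velebil problem, and sharpness

In [ASV], "inserter-ideal" requires only that the inserter $i$ be tight. For limit-closed subcategories of order-enriched categories this agrees with our definition. Indeed, $i$ is monic, so if $ig$ is tight then $g$ is a projection of the pullback of the tight maps $i$ and $ig$. Lalis are called *coprojections* in [ASV].

**Corollary D.** *Let $\mathcal A$ be an inserter-ideal subcategory of a locally presentable order-enriched category, closed under weighted limits and under κ-filtered colimits for some κ. Then $\mathcal A$ is reflective, with a KZ-monad. It equals $\mathrm{LInj}(\mathcal H)$ for a set $\mathcal H$ if and only if it is closed under coprojections. This last condition is not automatic.*

*Proof.* Enlarge κ and apply Theorems B and C and Lemma 1. It remains to give an example.

Let $\mathcal K$ consist of pairs $(P,S)$, where $P$ is a poset and $S\subseteq P$ is any subset. Maps are monotone, preserve the subsets, and are ordered pointwise. This order-enriched category is locally finitely presentable.

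Let $\mathcal A$ consist of the pairs with a least element $\bot$ such that
$$\bot\in S\ \Longrightarrow\ S=P,$$
with the $\bot$-preserving maps as tight maps.

The displayed implication is preserved by products and by passing to a subposet containing $\bot$, with the induced subset. Equalisers of tight maps contain $\bot$. So does $\mathrm{Ins}(u,v)=\{x:ux\le vx\}$ whenever $u$ is tight. Thus $\mathcal A$ is inserter-ideal and closed under weighted limits. It is closed under filtered colimits: if $\bot\in S$ in the colimit, then $S=P$ at all sufficiently late stages.

The object $(\{0<1<2\},\{1\})$ lies in $\mathcal A$. Sending $0$ to $1$ is a lali from it onto $(\{1<2\},\{1\})$, which does not lie in $\mathcal A$. By Lemma 1, $\mathcal A$ is not $\mathrm{LInj}(\mathcal H)$ for any class $\mathcal H$. ∎

**The filtered-colimit hypothesis cannot be dropped.** Let $\mathcal K$ be the locally finitely presentable order-enriched category of posets with a monotone endomap, and let $F:\mathbf{Pos}\to\mathcal K$ be the free functor. Let $\mathcal H$ consist of the maps $F(D\to D^\top)$, where $D$ is any discrete poset and $D^\top$ is $D$ with a top element added. Then $\mathrm{LInj}(\mathcal H)$ consists of complete lattices with a monotone endomap, and the join-preserving equivariant maps.

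For each ordinal $\alpha$, the lattice $\alpha+1$ with the endomap $\beta\mapsto\min(\beta+1,\alpha)$ has no proper subset closed under joins and the endomap. An initial object would map onto all of these lattices, which is impossible. So $\mathrm{LInj}(\mathcal H)$ is not reflective, although it has all the other closure properties. This is the familiar Burali-Forti obstruction; [ASV] gives a non-reflective example in $T_0$-spaces.

**Uncountability cannot be dropped from Theorem C.** Suppose all 2-cells of $\mathcal K$ are invertible. Then Kan injectivity is orthogonality, inserters are equalisers, and lalis are equivalences. So Theorem B contains the reflection theorems of [AR1] and [RS], and Theorem C contains the theorem of [HR] together with its ∞-categorical version.

For κ = ω, there is a full subcategory of a locally finitely presentable category that is closed under limits and filtered colimits but is not an ω-orthogonality class [HAR, HR]. So (3)⇒(1) fails for κ = ω.
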